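\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\ko}{\mathbf{ko}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\f}{\mathsf{f}}
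\newcommand{\Fil}{\mathsf{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\holim}{holim}

\begin{document}
\title[Hermitian $K$-theory of rings of integers]{Hermitian $K$-theory of rings of integers, \'etale descent, and the real places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R42, 11R70, 19F27, 19G38}
\keywords{Hermitian $K$-theory, \'etale descent, rings of integers, Dedekind $\zeta$-functions}

\begin{abstract}
We give a short proof of the calculation by Kylling, R\"ondigs, and {\O}stv{\ae}r of the mod $2$ hermitian $K$-groups of rings of $\cS$-integers in number fields, and of their formulas for values of Dedekind $\zeta$-functions. \'Etale descent and Tate's theorem on real places reduce the problem to the real $K$-theory of $\RP^{\infty}$, and no differential has to be computed. Two entries of the original table can fail when the Picard group has $\Z/2$ as a direct summand. We give an example, and prove the corrected table for all number fields.
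\end{abstract}
\maketitle

\section{Introduction}

Hermitian $K$-theory is related to algebraic $K$-theory as real topological $K$-theory is to complex. For rings of integers in arbitrary number fields, its $2$-primary part was calculated by Kylling, R\"ondigs, and {\O}stv{\ae}r \cite{KRO} by means of the slice spectral sequence. Real places make the problem hard: they cause infinite cohomological dimension, and with it infinitely many differentials. We show that the outcome of all these differentials can be read off by restricting one line bundle on $\RP^{\infty}$ to $\RP^{1}$ and $\RP^{2}$.

Fix a number field $F$ with $r_{1}$ real embeddings, and a finite or infinite set $\cS$ of places which includes all archimedean and dyadic places. Put $R=\OO_{F,\cS}$, and let $\KQ_{n}(R;\Z/2)$ be the mod $2$ hermitian $K$-groups of symmetric bilinear forms over $R$. We write $h^{p,q}$ for the mod $2$ motivic cohomology of $R$. For $p\leq q$ this is the \'etale cohomology group $h^{p}=H^{p}(R;\Z/2)$. Let $\rho\in h^{1,1}$ be the class of $-1$, and let
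\[
\delta\colon h^{1}\to h^{2}
\]
be the Bockstein of the sequence of constant sheaves $0\to\Z/2\to\Z/4\to\Z/2\to0$. For $q\geq1$ we regard $\delta$ as a map $h^{1,q}\to h^{2,q+1}$. In a kernel such as $\ker(\rho^{i}_{p,q})$ the subscript is the bidegree of the source, and $h^{p,q}/\rho^{i}$, $h^{2,q}/\delta$ denote cokernels.

\begin{theorem}\label{thm:main}
For every $n\geq0$ there is a filtration $\KQ_{n}(R;\Z/2)=\f_{0}\supseteq\dots\supseteq\f_{l}=0$ with the following quotients.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}\hline
n & l & \KQ_{n}(R;\Z/2)\\ \hline
8k & 3 & \f_{0}/\f_{1}=h^{0,4k},\ \ \f_{1}/\f_{2}=h^{1,4k+1}\oplus\ker(\rho_{2,4k+1}),\ \ \f_{2}=h^{2,4k+2}/\delta\\
8k+1 & 2 & \f_{0}/\f_{1}=h^{0,4k+1}\oplus\ker(\delta_{1,4k+1}),\ \ \f_{1}=h^{1,4k+2}\oplus\ker(\rho_{2,4k+2})\\
8k+2 & 3 & \f_{0}/\f_{1}=h^{0,4k+1},\ \ \f_{1}/\f_{2}=h^{0,4k+2}\oplus h^{1,4k+2},\ \ \f_{2}=h^{2,4k+3}\\
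8k+3 & 2 & \f_{0}/\f_{1}=h^{0,4k+2},\ \ \f_{1}=h^{1,4k+3}\\
8k+4 & 2 & \f_{0}/\f_{1}=h^{0,4k+3},\ \ \f_{1}=h^{4,4k+4}\\
8k+5 & 0 & 0\\
8k+6 & 2 & \f_{0}/\f_{1}=\ker(\rho_{2,4k+4}),\ \ \f_{1}=h^{4,4k+5}/\rho^{3}\\
8k+7 & 2 & \f_{0}/\f_{1}=\ker(\rho^{2}_{1,4k+4}),\ \ \f_{1}=\ker(\rho_{2,4k+5})\\ \hline
\end{array}
\]
For $n\geq1$, the Adams self-map of the mod $2$ Moore spectrum induces an isomorphism $\KQ_{n}(R;\Z/2)\cong\KQ_{n+8}(R;\Z/2)$.
\end{theorem}

\begin{remark}
The main theorem of \cite{KRO} is this statement with $\rho$ in the two places where we have $\delta$. In that form it is false for some rings, for instance for $\OO_{F}[\frac12]$ with $F=\Q(\sqrt{-1},\sqrt{51})$ (Example~\ref{ex:counter}). The maps $\delta$ and $\rho$ are equal unless $\Pic(R)$ has a direct summand $\Z/2$, and for finite $\cS$ Theorem~\ref{thm:main} gives the original table in every case in which that table is true (Proposition~\ref{prop:delta}). All references to \cite{KRO} are to the arXiv version; we have not compared it with the journal version.
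\end{remark}

The same argument with $2$-adic coefficients proves the second theorem in the introduction of \cite{KRO}, which needs no correction. We write $a\sim b$ if $a/b$ is a quotient of odd integers.

\begin{theorem}\label{thm:zeta}
Let $F$ be totally real and abelian, and let $R=\OO_{F}[\frac12]$. For all $k\geq0$,
\begin{align*}
\zeta_{F}(-1-4k)&\sim\frac{\#h^{2,4k+3}}{\#h^{1,4k+3}}\cdot\frac{\#\KQ_{8k+2}(R;\Z_{2})}{\#\KQ_{8k+3}(R;\Z_{2})},\\
\zeta_{F}(-3-4k)&\sim2^{r_{1}}\cdot\#\ker(\rho_{2,4k+4})\cdot\frac{\#\KQ_{8k+6}(R;\Z_{2})}{\#\KQ_{8k+7}(R;\Z_{2})}.
\end{align*}
\end{theorem}

\subsection*{Outline of proofs}
In positive degrees $\KQ/2$ satisfies \'etale descent, and its stalks are those of $\ko/2$. We filter by the Postnikov tower. By Tate's theorem, the part of the tower in cohomological degrees $\geq3$ is the same for $R$ as for its real places. It follows formally that a class of cohomological degree $1$ or $2$ survives exactly when it survives at the real places. There the abutment is the mod $2$ real $K$-theory of $\RP^{\infty}$, which is known, and whose reduced groups have order at most $4$. So it suffices to locate a few elements in the filtration. Multiplication by the topological Hopf map $\eta$ then gives the direct sums in the table.

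The following notation is fixed from now on.

\medskip
\begin{tabular}{l|l}
$K$, $\KQ$ & connective algebraic $K$-theory, hermitian $K$-theory\\
$\Sph$, $\KO$, $\KU$ & sphere spectrum, real and complex topological $K$-theory\\
$\ko$, $\ku$, $P_{t}$ & connective covers of $\KO$ and $\KU$, the group $\pi_{t}(\ko/2)$\\
$C_{2}$, $G$ & the group acting by duality on $K$, the group $\Gal(\C/\R)$\\
$H^{s}(R;M)$, $\wt H^{s}(R;M)$ & \'etale cohomology, kernel of its restriction to the real places\\
$h^{s}$, $\wt h^{s}$ & the same groups for $M=\Z/2$
\end{tabular}

\subsection*{Guide to the paper}
Section~\ref{sec:tower} sets up descent and the comparison with the real places. Section~\ref{sec:KO} treats $\RP^{\infty}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:KQ}, and Theorem~\ref{thm:zeta} in Section~\ref{sec:zeta}. Section~\ref{sec:coh} contains the dictionary between motivic and \'etale cohomology and the comparison of $\delta$ with $\rho$.

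\subsection*{Relation to other works}
We use no result of \cite{KRO}. The deep inputs to Theorem~\ref{thm:main} are the Quillen--Lichtenbaum theorem for algebraic $K$-theory and the homotopy fixed point theorem of Berrick, Karoubi, Schlichting, and {\O}stv{\ae}r \cite{BKSO}, which builds on \cite{HKO}. Both hold for a large class of schemes, and both rest on the Milnor conjecture, as does \cite{KRO}. They provide a descent spectral sequence but say nothing about its differentials.

The closest earlier argument is in \cite[\S5]{BKSO}. It treats totally imaginary fields by \'etale descent, where the cohomological dimension is $2$, and it treats $2$-regular totally real fields. Descent for $\KQ$ in positive degrees is \cite[Theorem 2.7]{BKSO}; see \cite{BKO} for earlier periodicity results. The idea of comparing with the real places comes from the calculations of algebraic $K$-groups by Kahn \cite{Kahn} and Rognes--Weibel \cite{RW}. More recently, Kolderup, R\"ondigs, and {\O}stv{\ae}r \cite{KolRO} simplified parts of \cite{KRO} with the very effective slice filtration. They determine differentials in terms of motivic Steenrod operations and carry out the calculation over $\Z$.

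Our proof needs no slices, motivic Steenrod operations, purity, or Witt-theory calculations. We do not compare our filtration with the slice filtration, and we do not consider the other weights of $\KQ$ treated in \cite{KRO}.

\section{The descent tower and its convergence}\label{sec:tower}

\subsection{Comparison of towers}
By a \emph{tower} $T$ we mean a sequence of spectra $\dots\to T_{1}\to T_{0}$ for which the groups
\[
H^{s,t}=\pi_{t-s}(T_{t}/T_{t+1})
\]
vanish when $s<0$. Let $Z^{s,t}$ be the kernel of the boundary map $\partial\colon H^{s,t}\to\pi_{t-s-1}T_{t+1}$. For $n\geq0$ let $\Fil^{s}_{n}$ be the image of $\pi_{n}T_{n+s}$ in $\pi_{n}T_{0}$. The corresponding groups for a tower $T'$ carry a prime. We call $T\to T'$ a \emph{comparison map} if $\pi_{m}T_{t}\to\pi_{m}T'_{t}$ is bijective whenever $m\leq t-3$.

\begin{lemma}\label{lem:compare}
Let $n\geq0$, and let $T$ and $T'$ be towers which both satisfy $Z^{0,n+1}=H^{0,n+1}$.
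\begin{enumerate}
\item We have $\Fil^{0}_{n}=\pi_{n}T_{0}$, and $\Fil^{s}_{n}/\Fil^{s+1}_{n}=Z^{s,n+s}$ for $s=0,1,2$.
\item For a comparison map $T\to T'$ and $s\geq1$, the group $Z^{s,t}$ is the preimage of $Z'^{s,t}$ in $H^{s,t}$.
\item For a comparison map $T\to T'$ there is an exact sequence
\[
0\to H'^{1,n+2}/(Z'^{1,n+2}+\im H^{1,n+2})\to\Fil^{3}_{n}\to\Fil'^{3}_{n}\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi_{n}T_{t+1}\to\pi_{n}T_{t}$ has kernel $\partial H^{t-n-1,t}$ and cokernel $Z^{t-n,t}$. So it is bijective for $t<n$ and injective for $t=n,n+1$. Hence $\Fil^{s}_{n}=\pi_{n}T_{n+s}$ for $s\leq2$, and $\Fil^{3}_{n}=\pi_{n}T_{n+3}/\partial H^{1,n+2}$. This gives (1). For $s\geq1$ the target $\pi_{t-s-1}T_{t+1}$ of $\partial$ is the same for $T$ and $T'$, which gives (2). Finally $\pi_{n}T_{n+3}=\pi_{n}T'_{n+3}$, so $\Fil^{3}_{n}\to\Fil'^{3}_{n}$ is onto with kernel $\partial H'^{1,n+2}/\partial H^{1,n+2}$. This gives (3).
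\end{proof}

\subsection{The real places}
For an embedding $\sigma\colon R\to\C$, a subscript $\sigma$ denotes the stalk of an \'etale sheaf at $\sigma$. If $\sigma$ is real, then $G$ acts on this stalk. We use the following theorem of Tate \cite[I.4.10, I.4.16, II.2.9]{Milne}. If $M$ is a locally constant sheaf of finite abelian $2$-groups on $\Spec R$, then
\begin{equation}\label{eq:tate}
H^{s}(R;M)\to\bigoplus_{\sigma\text{ real}}H^{s}(G;M_{\sigma})
\quad\text{is surjective for $s=2$ and bijective for $s\geq3$.}
\end{equation}

Let $E$ be a hypercomplete \'etale sheaf of spectra on $\Spec R$ whose homotopy sheaves in degrees $t\geq0$ are of this kind. Its \emph{descent tower} and its \emph{real tower} are
\[
T_{t}=(\tau_{\geq t}E)(R),\qquad T'_{t}=\prod_{\sigma\text{ real}}(\tau_{\geq t}E_{\sigma})^{hG}.
\]
Here $\pi_{n}T_{0}=\pi_{n}E(R)$ for $n\geq0$, and $H^{s,t}\to H'^{s,t}$ is the map \eqref{eq:tate} for $M=\pi_{t}E$. If $r_{1}=0$, then $T'=0$.

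\begin{lemma}\label{lem:real}
Restriction to the real places is a comparison map $T\to T'$.
\end{lemma}

\begin{proof}
Connected affine \'etale $R[\sqrt{-1}]$-schemes generate the topology. By \eqref{eq:tate} they have no cohomology above degree $2$ with coefficients in $\pi_{u}E$, $u\geq0$. Hence $\tau_{\geq t}E$ is the limit of its Postnikov stages \cite[Proposition 2.10]{CM}. The fiber of $T_{t}\to T'_{t}$ is therefore the limit of the fibers for these stages. By \eqref{eq:tate}, the layer of this limit given by $\pi_{u}E$, $u\geq t$, has homotopy only in degrees $\geq u-2$. So each homotopy group stabilizes, and the fiber has homotopy only in degrees $\geq t-2$.
\end{proof}

\subsection{Descent for hermitian $K$-theory}
Let $\nu\geq1$, and let $\cK_{\nu}$ be the hypercomplete \'etale sheaf on $\Spec R$ associated with $K/2^{\nu}$. We quote four general results.
\begin{enumerate}
\item[(a)] Let $A$ be a noetherian $\Z[\frac12]$-algebra of finite Krull dimension whose residue fields have bounded virtual $2$-cohomological dimension. Then $\KQ(A)/2^{\nu}\to(K(A)/2^{\nu})^{hC_{2}}$ is an equivalence \cite[Theorem 2.2]{BKSO}.
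\item[(b)] For $A$ \'etale over $R$, where this bound is $2$, the map $K(A)/2^{\nu}\to\cK_{\nu}(A)$ is bijective on $\pi_{n}$ for $n\geq1$ and injective on $\pi_{0}$ (\cite{RO}, \cite[Theorem 3.7]{BKSO}).
\item[(c)] If $A\subseteq\C$ is a strictly henselian local ring containing $\frac12$, then $K(A)/2^{\nu}\to K(\C)/2^{\nu}\to\ku/2^{\nu}$ are equivalences. The nonzero homotopy sheaves of $\cK_{\nu}$ are $\pi_{2j}=\mu_{2^{\nu}}^{\otimes j}$, $j\geq0$ (\cite{Gabber}, \cite{Suslin}).
\item[(d)] Let $\KQ^{\mathrm{top}}(\C)$ be the connective spectrum obtained by group completion from $\coprod_{m}BO_{m}(\C)$, with the analytic topology. Then $\KQ_{n}(\C;\Z/2^{\nu})\to\pi_{n}(\KQ^{\mathrm{top}}(\C)/2^{\nu})$ is bijective for $n\geq0$ \cite{Karoubi}.
\end{enumerate}
Define the hypercomplete sheaf $\cQ_{\nu}=\cK_{\nu}^{hC_{2}}$, and let $\varphi\colon\cQ_{\nu}\to\cK_{\nu}$ be the forgetful map.

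\begin{proposition}\label{prop:descent}
\leavevmode
\begin{enumerate}
\item The map $\KQ_{n}(R;\Z/2^{\nu})\to\pi_{n}\cQ_{\nu}(R)$ is bijective for $n\geq1$. For $n=0$ it is injective with image $\varphi^{-1}(K_{0}(R)/2^{\nu})$.
\item For $t\geq0$ the sheaf $\pi_{t}\cQ_{\nu}$ is locally constant. We have $\tau_{\geq0}(\cQ_{\nu})_{\sigma}\simeq\ko/2^{\nu}$, compatibly with the unit maps, and $\varphi$ corresponds to complexification. For real $\sigma$ this equivalence is equivariant for the trivial action of $G$ on $\ko$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $A$ \'etale over $R$, let $C(A)$ be the cofiber of the map in (b). It has no homotopy in positive degrees. By (a), the cofiber of $\KQ(A)/2^{\nu}\to\cQ_{\nu}(A)$ is $C(A)^{hC_{2}}$. This also has no homotopy in positive degrees, and its $\pi_{0}$ is a subgroup of $\pi_{0}C(A)$. This proves (1), for $A$ as well as for $R$.

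The presheaf $\pi_{0}C$ has zero stalks. So in degrees $\geq0$ the stalks of $\cQ_{\nu}$ are the spectra $\KQ(A)/2^{\nu}$, where $A$ runs through the strict henselizations of $R$. By (a) and (c), every embedding $A\subseteq\C$ induces an equivalence on $\KQ/2^{\nu}$. Thus the specialization maps of $\pi_{t}\cQ_{\nu}$ are bijective. Now consider
\[
\tau_{\geq0}\KQ(\overline{F})\to\tau_{\geq0}\KQ(\C)\to\KQ^{\mathrm{top}}(\C)\leftarrow\ko,
\]
where $\overline{F}$ is the algebraic closure of $\sigma(F)$ in $\C$, and the last map comes from the homotopy equivalences $O(m)\subset O_{m}(\C)$. By the above and (d), all three maps are equivalences mod $2^{\nu}$. In particular the stalks of $\pi_{t}\cQ_{\nu}$ are finite, so the sheaf is locally constant. The three maps commute with complex conjugation, which fixes $O(m)$ pointwise.
\end{proof}

\section{Topological $K$-theory $\KO$}\label{sec:KO}

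For $n\equiv0,\dots,7\bmod8$ and $n\geq 0$, the groups $P_{n}=\pi_{n}(\ko/2)$ are
\[
\Z/2,\quad\Z/2,\quad\Z/4,\quad\Z/2,\quad\Z/2,\quad0,\quad0,\quad0.
\]
Multiplication $\eta\colon P_{n}\to P_{n+1}$ is injective for $n\equiv0,1,3$ and surjective for $n\equiv0,2,3$. The subgroup $2P_{2}$ is generated by the reduction of $\eta^{2}$, and complexification $P_{2}\to\pi_{2}(\ku/2)$ is onto. These facts follow from the cofiber sequence $\Sigma\KO\xrightarrow{\eta}\KO\to\KU$.

The Adams map $\Sigma^{8}\Sph/2\to\Sph/2$ is a $\KO$-equivalence \cite{Adams}, so it induces $P_{n}\cong P_{n+8}$. The unit $\pi_{n}(\Sph/2)\to P_{n}$ is bijective for $n\leq2$. Multiplying by $\eta$ and iterating the Adams map, we see that
\begin{equation}\label{eq:unit}
\pi_{n}(\Sph/2)\to P_{n}\quad\text{is split surjective for all $n\geq0$.}
\end{equation}

Let $\lambda\in\wt{\KO}{}^{0}(\RP^{\infty})$ be the reduced class of the tautological line bundle. The real representation ring of $G$ has basis $1,\lambda$, with $\lambda^{2}=-2\lambda$. So the completion theorem \cite{AS} says that multiplication by $\lambda$ gives isomorphisms
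\begin{equation}\label{eq:AS}
\pi_{n}\KO\otimes\Z_{2}\cong\wt{\KO}{}^{-n}(\RP^{\infty}),\qquad
\pi_{n}(\KO/2)\cong\wt{\KO}{}^{-n}(\RP^{\infty};\Z/2).
\end{equation}
We need two restrictions of $\lambda$:
\begin{equation}\label{eq:restrict}
\lambda|_{\RP^{1}}=\eta,\qquad\eta^{2}\lambda|_{\RP^{2}}\text{ generates }\wt{\KO}{}^{-2}(\RP^{2})\cong\Z/2.
\end{equation}
The first is the description of $\eta$ by the M\"obius bundle. For the second, $\RP^{2}$ is stably dual to $\Sigma^{-2}\Sph/2$, so $\wt{\KO}{}^{-j}(\RP^{2})\cong\pi_{j+2}(\KO/2)$ as $\pi_{*}\KO$-modules. The class $\lambda|_{\RP^{2}}$ generates $P_{2}=\Z/4$, since it is nonzero on $\RP^{1}$, and $\eta^{2}\colon P_{2}\to P_{4}$ is onto.

\begin{lemma}\label{lem:RP}
The tower $\Map(\RP^{\infty}_{+},\tau_{\geq t}(\ko/2))$ satisfies $Z^{0,t}=H^{0,t}$ for all $t$. For $n\geq0$:
\begin{enumerate}
\item $Z^{1,n+1}=H^{1,n+1}$ if $n\not\equiv7\bmod8$, and $Z^{1,n+1}=0$ otherwise;
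\item $Z^{2,n+2}=H^{2,n+2}$ if $n\equiv2\bmod8$, and $Z^{2,n+2}=0$ otherwise;
\item $\Fil^{3}_{n}=\Z/2$ if $n\equiv4\bmod8$, and $\Fil^{3}_{n}=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Constant maps show $Z^{0,t}=H^{0,t}$, so Lemma~\ref{lem:compare}(1) applies. For $s\geq1$ the group $H^{s,t}=H^{s}(\RP^{\infty};P_{t})$ is $\Z/2$ if $P_{t}\neq0$, and zero otherwise. By \eqref{eq:AS} we have $\Fil^{1}_{n}=\lambda P_{n}\cong P_{n}$. For dimension reasons, elements of $\Fil^{s}_{n}$ restrict to zero on $\RP^{s-1}$. By \eqref{eq:restrict}, therefore, $\lambda y\notin\Fil^{2}_{n}$ whenever $\eta y\neq0$.

For $n\equiv0,1,3$ this gives $\Fil^{1}_{n}=\Z/2$ and $\Fil^{2}_{n}=0$. For $n\equiv2$ it gives $\Fil^{1}_{n}=\Z/4$ and $\Fil^{2}_{n}=2\Fil^{1}_{n}$, because $\Fil^{2}_{n}$ has index at most $2$. Up to Bott periodicity, the generator of $2\Fil^{1}_{n}$ is the reduction of $\eta^{2}\lambda$. This is nonzero on $\RP^{2}$ by \eqref{eq:restrict}, so $\Fil^{3}_{n}=0$. For $n\equiv4$ we have $P_{n+1}=P_{n+2}=0$, so $\Fil^{3}_{n}=\Fil^{1}_{n}=\Z/2$. For $n\equiv5,6,7$ we have $\Fil^{1}_{n}=0$.
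\end{proof}

\section{Hermitian $K$-theory}\label{sec:KQ}

In this section we prove Theorem~\ref{thm:main}. Let $T$ and $T'$ be the descent tower and the real tower of $\cQ=\cQ_{1}$. By Proposition~\ref{prop:descent}, we have $\Fil^{0}_{n}=\KQ_{n}(R;\Z/2)$ for $n\geq1$, and $T'$ is a product of $r_{1}$ copies of the tower in Lemma~\ref{lem:RP}.

A splitting of \eqref{eq:unit} gives a homomorphism $P_{n}\to\pi_{n}\cQ(R)$ which is an isomorphism onto the stalks of $\pi_{n}\cQ$. Hence $\pi_{n}\cQ$ is the constant sheaf $P_{n}$, we have $Z^{0,n}=H^{0,n}$, and
\begin{equation}\label{eq:split}
\Fil^{0}_{n}=P_{n}\oplus\Fil^{1}_{n}.
\end{equation}

The class $\rho$ restricts to the polynomial generator of $H^{*}(G;\Z/2)$ at each real place. So \eqref{eq:tate} gives
\[
\wt h^{1}=\ker(\rho^{2}|h^{1}),\quad\wt h^{2}=\ker(\rho|h^{2}),\quad h^{4}=(\Z/2)^{r_{1}},\quad h^{4}/\rho^{3}=\operatorname{coker}(h^{1}\to(\Z/2)^{r_{1}}).
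\]
Now insert Lemma~\ref{lem:RP} into Lemma~\ref{lem:compare}, using Lemma~\ref{lem:real}. The left term in Lemma~\ref{lem:compare}(3) is $h^{4}/\rho^{3}$ for $n\equiv6$ and zero otherwise. For all $n\geq0$ we obtain:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
n\bmod8&0&1&2&3&4&5&6&7\\ \hline
\Fil^{0}_{n}/\Fil^{1}_{n}&h^{0}&h^{0}&\Z/4&h^{0}&h^{0}&0&0&0\\
\Fil^{1}_{n}/\Fil^{2}_{n}&h^{1}&H^{1}(R;\Z/4)&h^{1}&h^{1}&0&0&0&\wt h^{1}\\
\Fil^{2}_{n}/\Fil^{3}_{n}&\wt H^{2}(R;\Z/4)&\wt h^{2}&h^{2}&0&0&0&\wt h^{2}&\wt h^{2}\\
\Fil^{3}_{n}&0&0&0&0&h^{4}&0&h^{4}/\rho^{3}&0
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every group $h^{p,q}$ in the statement has $p\leq q$, and so equals $h^{p}$, except for $\ker(\rho_{2,1})=\Pic(R)/2$ in degree $n=0$; see Section~\ref{sec:coh}. For $n\equiv3,\dots,7$ the assertion is thus \eqref{eq:table}.

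\smallskip
\emph{Degrees $8k+2$.} Using \eqref{eq:split}, put $\f_{1}=2P_{n}\oplus\Fil^{1}_{n}$ and $\f_{2}=\Fil^{2}_{n}$. The quotients are $h^{0}$, $h^{0}\oplus h^{1}$, and $h^{2}$.

\smallskip
\emph{Degrees $8k>0$ and $8k+1$.} The Bockstein sequence for $\Z/4$ gives exact sequences
\begin{equation}\label{eq:bock}
0\to h^{1}\to H^{1}(R;\Z/4)\to\ker\delta\to0,\qquad
0\to h^{2}/\delta\to\wt H^{2}(R;\Z/4)\to\wt h^{2}\to0.
\end{equation}
For the second, note that $H^{2}(G;\Z/4)\to H^{2}(G;\Z/2)$ is bijective. So the Bockstein $h^{2}\to h^{3}$ vanishes by \eqref{eq:tate}, and $\wt H^{2}(R;\Z/4)$ is the full preimage of $\wt h^{2}$.

Let $k\geq0$. The map $\eta\colon\Sigma\cQ\to\cQ$ sends $\Sigma\tau_{\geq t}\cQ$ to $\tau_{\geq t+1}\cQ$, so it induces a filtered map $\eta\colon\Fil^{1}_{8k}\to\Fil^{1}_{8k+1}$. On coefficients, $P_{1}\to P_{2}$ is the inclusion $\Z/2\to\Z/4$ and $P_{2}\to P_{3}$ is the reduction $\Z/4\to\Z/2$. Hence $\eta$ is the injection $h^{1}\to H^{1}(R;\Z/4)$ on $\Fil^{1}/\Fil^{2}$, and the surjection $\wt H^{2}(R;\Z/4)\to\wt h^{2}$ on $\Fil^{2}$. By \eqref{eq:bock} there is an exact sequence
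\[
0\to h^{2}/\delta\to\Fil^{1}_{8k}\xrightarrow{\ \eta\ }\Fil^{1}_{8k+1}\to\ker\delta\to0,
\]
in which the image $I$ of $\eta$ is an extension of $h^{1}$ by $\wt h^{2}$. Since $2\eta=0$, the group $I$ is an $\mathbb{F}_{2}$-vector space, and so $I\cong h^{1}\oplus\wt h^{2}$.

In degree $8k>0$, put $\f_{1}=\Fil^{1}_{8k}$ and $\f_{2}=h^{2}/\delta$; then $\f_{1}/\f_{2}\cong I$. In degree $8k+1$, put $\f_{1}=I$; then $\f_{0}/\f_{1}\cong h^{0}\oplus\ker\delta$ by \eqref{eq:split}.

\smallskip
\emph{Degree $0$.} We first apply Lemma~\ref{lem:compare}, with $n=0$, to the sheaf $\cK_{1}$, which has $H^{0,1}=0$. Each factor of its real tower is the homotopy fixed point tower of $\ku/2$ under conjugation, with abutment $P_{n}$ in degrees $n\geq0$. The group $P_{0}=\Z/2$ is detected by the rank, so $Z'^{2,2}=0$ and $\Fil'^{3}_{0}=0$. As is well known, $\eta\in\pi_{1}\KO$ is detected by the generator of $H^{1}(G;\pi_{2}\KU)=\Z/2$. That generator is nonzero mod $2$, so $Z'^{1,2}=H'^{1,2}$. It follows that the subgroup $N\subset\pi_{0}\cK_{1}(R)$ of classes of even rank lies in filtration $2$ and is identified with $\wt h^{2}$. It meets $K_{0}(R)/2=\Z/2\oplus\Pic(R)/2$ in $\Pic(R)/2$.

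Return to $\cQ$. Since $P_{2}\to\pi_{2}(\ku/2)$ is onto, $\varphi\colon\Fil^{2}_{0}\to N$ is the surjection $\wt H^{2}(R;\Z/4)\to\wt h^{2}$. So the projection $\Fil^{1}_{0}\to h^{1}$ and $\varphi$ together give an exact sequence
\[
0\to h^{2}/\delta\to\Fil^{1}_{0}\to h^{1}\oplus N\to0.
\]
By Proposition~\ref{prop:descent}(1) and \eqref{eq:split}, $\KQ_{0}(R;\Z/2)=P_{0}\oplus\f_{1}$, where $\f_{1}$ is the preimage of $h^{1}\oplus\Pic(R)/2$. Put $\f_{2}=h^{2}/\delta$.

\smallskip
\emph{Periodicity.} The Adams map induces $\Sigma^{8}\cQ\to\cQ$, which is bijective on homotopy sheaves in degrees $\geq8$ by Proposition~\ref{prop:descent}(2). Its cofiber has no homotopy sheaves in degrees $\geq9$, and hence neither do its sections have homotopy there. Thus $\pi_{n}\cQ(R)\cong\pi_{n+8}\cQ(R)$ for $n\geq1$.
\end{proof}

\section{Special values of $\zeta$-functions}\label{sec:zeta}

Let $F$ be totally real and abelian, and let $R=\OO_{F}[\frac12]$. For even $q\geq2$ the groups $H^{1}(R;\Z_{2}(q))$ and $H^{2}(R;\Z_{2}(q))$ are finite. Kolster \cite[Appendix A]{RW} deduced from Wiles's main conjecture that
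\begin{equation}\label{eq:kolster}
\zeta_{F}(1-q)\sim\#H^{2}(R;\Z_{2}(q))/\#H^{1}(R;\Z_{2}(q)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Let $T$ and $T'$ be the homotopy limits over $\nu$ of the descent towers and the real towers of the sheaves $\cQ_{\nu}$. Since $\cS$ is finite, all cohomology groups at each level are finite and contribute no $\lim^{1}$-terms. So $T\to T'$ is again a comparison map, and $\pi_{n}T_{0}=\KQ_{n}(R;\Z_{2})$ for $n\geq1$. We have $H^{s,t}=H^{s}(R;M_{t})$, where the $2$-adic sheaf $M_{t}$ has stalk $\pi_{t}\ko\otimes\Z_{2}$. Thus $M_{t}=\Z/2$ for $t\equiv1,2\bmod8$, and $M_{t}=0$ for $t\equiv3,5,6,7\bmod8$. For $4\mid t$, the map $\varphi$ embeds $M_{t}$ in $\Z_{2}(t/2)$, so $M_{t}\cong\Z_{2}(t/2)$.

Each factor of $T'$ is $\Map(\RP^{\infty}_{+},\tau_{\geq t}\ko^{\wedge}_{2})$. Here $H'^{1,t}=0$ for $4\mid t$. As in Lemma~\ref{lem:RP}, \eqref{eq:AS} and \eqref{eq:restrict} give the following.
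\begin{itemize}
\item For $n\equiv3,6,7$ we have $\Fil'^{1}_{n}=0$. In particular $Z'^{2,8k+8}=Z'^{2,8k+9}=0$.
\item For $n=8k+2$, the class $\eta^{2}\lambda$ shows $Z'^{2,8k+4}=H'^{2,8k+4}$ and $\Fil'^{3}_{n}=0$.
\item For $n=8k+8$, the class $\lambda$ shows $Z'^{1,8k+9}=H'^{1,8k+9}$.
\end{itemize}
For $n\equiv2,3,6,7$ we have $H^{0}(R;M_{n+1})=0$, so Lemma~\ref{lem:compare} applies, and it gives $\Fil^{3}_{n}=0$. Moreover $Z^{0,8k+2}=\Z/2$, since $\pi_{8k+2}\Sph\to\pi_{8k+2}\KO$ is onto \cite{Adams}. Finally, $H^{2,8k+8}\to H'^{2,8k+8}=(\Z/2)^{r_{1}}$ is onto by \eqref{eq:tate}. Therefore
\begin{align*}
\#\KQ_{8k+2}(R;\Z_{2})&=2\cdot\#H^{2}(R;\Z_{2}(4k+2)),\\
\#\KQ_{8k+3}(R;\Z_{2})&=\#H^{1}(R;\Z_{2}(4k+2)),\\
\#\KQ_{8k+6}(R;\Z_{2})&=2^{-r_{1}}\cdot\#H^{2}(R;\Z_{2}(4k+4)),\\
\#\KQ_{8k+7}(R;\Z_{2})&=\#\wt h^{2}\cdot\#H^{1}(R;\Z_{2}(4k+4)).
\end{align*}
Let $d$ be the number of dyadic primes. Then $R^{\times}/2$ has dimension $r_{1}+d$, and ${}_{2}\Br(R)$ has dimension $r_{1}+d-1$. The Kummer sequence gives $\#h^{2}/\#h^{1}=1/2$. Both formulas now follow from \eqref{eq:kolster}.
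\end{proof}

\section{Motivic cohomology and the Bockstein}\label{sec:coh}

By the Milnor conjecture and \cite[Theorem 1.2]{Geisser}, the multiplicative map $h^{p,q}\to h^{p}$ is bijective for $p\leq q$ and injective for $p=q+1$. The group $h^{2,1}=\Pic(R)/2$ maps into $\wt h^{2}$, because line bundles are trivial at the real places. Hence $\ker(\rho_{2,1})=h^{2,1}=\Pic(R)/2$. This is the dictionary used in Section~\ref{sec:KQ}.

It remains to compare $\delta$ with $\rho$. The Kummer sequence gives a map
\[
c\colon h^{1}\twoheadrightarrow{}_{2}\Pic(R)\to\Pic(R)/2\hookrightarrow h^{2}.
\]

\begin{proposition}\label{prop:delta}
For $x\in h^{1}$ we have $\delta(x)=\rho x+c(x)$. Thus $\delta=\rho$ if and only if $\Pic(R)$ has no direct summand $\Z/2$. For finite $\cS$, the table of Theorem~\ref{thm:main} remains true with $\rho$ in place of $\delta$ if and only if $\delta$ and $\rho$ have the same rank on $h^{1}$.
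\end{proposition}

\begin{proof}
As extensions of $\Z/2$ by $\Z/2$, the sheaves $\Z/4$ and $\mu_{4}$ differ by the class $\rho$ of the character through which the Galois group acts on $\mu_{4}$. So their Bocksteins differ by multiplication by $\rho$. The extension $\mu_{4}$ is the pullback of the Kummer sequence along $\mu_{2}\subset\mathbb{G}_{m}$, so its Bockstein is $c$. The map $c$ vanishes exactly when ${}_{2}\Pic(R)\subseteq2\Pic(R)$, that is, when there is no summand $\Z/2$.

Let $\cS$ be finite. If the ranks agree, then $\delta$ and $\rho$ have isomorphic kernels and cokernels, and the two tables say the same thing. If they do not, the two tables give different finite orders in degrees $8k$ and $8k+1$.
\end{proof}

\begin{example}\label{ex:counter}
Let $F=\Q(\sqrt{-1},\sqrt{51})$ and $R=\OO_{F}[\frac12]$, so that $\rho=0$. The quadratic extension $L=F(\sqrt{17})=F(\sqrt3)$ is unramified at all odd primes, as its two descriptions show. The dyadic primes split in $L$, since $17$ is a square in $\Q_{2}$. So the Artin map is a homomorphism $\chi\colon\Pic(R)\to\Gal(L/F)\cong\Z/2$.

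The Gaussian prime $1+4\sqrt{-1}$ above $17$ ramifies in $F$. It generates $\mathfrak{p}^{2}$, where $\mathfrak{p}$ has residue field $\mathbb{F}_{17}$. As $3$ is not a square mod $17$, we have $\chi(\mathfrak{p})\neq0$. Hence $\mathfrak{p}$ lies in ${}_{2}\Pic(R)$ but not in $2\Pic(R)$, and $\delta=c\neq0$. In degrees $8k$ and $8k+1$, the group $\KQ_{n}(R;\Z/2)$ is therefore strictly smaller than the order given by \cite[Table 1]{KRO}.
\end{example}

\begin{remark}
The map $c$ is the motivic operation $\mathsf{Sq}^{1}\colon h^{1,1}\to h^{2,1}$. It vanishes over a field, and in \cite[\S7]{KRO} the formulas for Steenrod operations over fields are carried over to $R$. This appears to be the source of the discrepancy.
\end{remark}

\end{document}
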